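# Reflected Rounding of the Cluster LP: a 1.154-approximation for Consensus Clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic $(15/13+\varepsilon)$-approximation for consensus clustering, the problem of finding a partition with minimum total disagreement with given partitions. Here $15/13<1.154$. The classical factor is $4/3$, due to Ailon, Charikar and Newman (STOC 2005), and the best previous factor is a recent randomized $1.21+\varepsilon$.

We first transfer the approximate dual separation scheme of García-Soriano and Schohn to metric weights. This gives nearly optimal primal and dual solutions of the cluster LP in deterministic time $2^{\mathrm{poly}(1/\varepsilon)}$ times a polynomial.

Our main contribution is the rounding. We run a pivot procedure on the *reflection* of the output distribution of cluster-based rounding through the LP solution. The reflected distances can violate the triangle inequality, and a variance certificate pays for the violations. The verification needs no computer.

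The same rounding gives a $(5/4+\varepsilon)$-approximation for correlation clustering with probability constraints and triangle inequalities, improving on $1.3865+\varepsilon$.

## 1 Introduction

Different algorithms, or different runs of one algorithm, often cluster the same data in different ways. Consensus clustering asks for one partition that represents all of these answers. The input is a list of $k$ partitions of an $n$-element set $V$. The distance between two partitions is the number of pairs that are together in one and apart in the other. The goal is to find a partition with minimum average distance to the inputs.

The problem, also called *median partition* or *clustering aggregation*, goes back to Régnier [11]. It is NP-hard [13], and APX-hard even for three inputs [2]. The best input partition is a $2$-approximation. Ailon, Charikar and Newman [1] obtained $4/3$ by taking the better of an input partition and a pivot rounding of the metric LP. Van Zuylen and Williamson [12] gave a deterministic algorithm with the same factor. Very recently, a randomized $(1.21+\varepsilon)$-approximation was announced, together with online and dynamic versions [6].

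Consensus clustering is a weighted form of correlation clustering. Let $w_{uv}$ be the fraction of inputs that separate $u$ and $v$. A pair costs $w_{uv}$ if it is kept together and $1-w_{uv}$ otherwise. We call any weights $w\colon\binom V2\to[0,1]\cap\mathbb Q$ that satisfy the triangle inequality *metric weights*. Gionis, Mannila and Tsaparas [10] introduced this more general problem and gave a $3$-approximation. The factor was lowered to $2$ in [1] and to $1.5$ by Chawla, Makarychev, Schramm and Yaroslavtsev [5].

For unweighted correlation clustering, the best guarantees now come from the *cluster LP* of Cao et al. [4]. García-Soriano and Schohn [9] showed how to solve this exponential-size program through approximate separation of its dual. Their rounding gives a $(1.3865+\varepsilon)$-approximation, which extends to metric weights by a randomized reduction.

### 1.1 Our contributions

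We use the dual separation method to improve the approximation factor for both problems.

**Theorem 1.1 (Consensus clustering).** *For every $\varepsilon>0$, consensus clustering has a deterministic $(15/13+\varepsilon)$-approximation with running time $2^{\mathrm{poly}(1/\varepsilon)}(nk)^{O(1)}$.*

**Theorem 1.2 (Metric weights).** *For every $\varepsilon>0$, correlation clustering with metric weights has a deterministic $(5/4+\varepsilon)$-approximation. Its running time is $2^{\mathrm{poly}(1/\varepsilon)}$ times a polynomial in the input length.*

Both algorithms also return a feasible dual solution that certifies the ratio on the given instance. Both factors are below $4/3$, which is a lower bound on the integrality gap of the cluster LP for unweighted instances [4].

The two theorems follow from one rounding statement. Write $\mathrm{val}(z)$ for the value of a cluster-LP solution $z$, and put
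$$\Lambda=\sum_{e\in\binom V2}w_e(1-w_e).$$

**Theorem 1.3 (Rounding).** *Given metric weights and an explicitly listed feasible solution $z$ of the cluster LP, one can find in deterministic polynomial time a clustering of cost at most*
$$\tfrac{15}{11}\,\mathrm{val}(z)-\tfrac{4}{11}\,\Lambda .$$

The negative term is useful because other algorithms have cost $O(\Lambda)$. Some input partition costs at most $2\Lambda$. For general metric weights, a combinatorial pivot algorithm costs at most $4\Lambda$.

We do not determine the approximation threshold. For consensus instances, our results place the integrality gap of the cluster LP in $[36/35,\,15/13]$.

**Organization.** Section 2 defines the LP and states the result that we use from [9]. Section 3 outlines the proof. Section 4 solves the LP, Section 5 rounds it, and Section 6 deduces the main theorems. Appendix A contains the gap example.

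### 1.2 Related work

Several of our tools come from earlier work:

- Triangle-by-triangle analysis of pivoting, and mixing with an input partition, come from [1].
- Cluster-based rounding, and assigning its unused budget to a pivot procedure, come from [4].
- The LP solver, conditional-affine pivot rules and sum-of-variances certificates come from [9].
- Our blow-up is a deterministic version of a reduction in [5]. Its analysis follows the balanced completion gadget that [9] uses to prove hardness.

Our additions are the reflected joining rule, the triangle identity of Lemma 5.3 for this rule, and the resulting inequality.

Consensus clustering has an approximation scheme when the number of output clusters is fixed [3]. Das and Kumar [7] study generalizations in which the inputs are metrics. Davies, Moseley and Newman [8] study metric weights in the online setting.

## 2 The cluster LP with metric weights

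If a pair of weight $w$ is separated with probability $\xi$, its expected cost is
$$\ell(w,\xi)=w+(1-2w)\xi .$$
For $S\subseteq V$, define
$$\mathrm{cost}(S)=\sum_{e\subseteq S}w_e+\frac12\sum_{|e\cap S|=1}(1-w_e).$$
The cost of a clustering is the sum of the costs of its clusters. The cluster LP and its dual are
$$\min\Big\{\sum_S \mathrm{cost}(S)z_S:\ \sum_{S\ni u}z_S=1\ \ \forall u,\quad z\ge0\Big\},$$
$$\max\big\{q(V):\ q(S)\le \mathrm{cost}(S)\ \ \forall S\subseteq V,\quad q\in\mathbb R^V\big\},$$
where $q(S)=\sum_{u\in S}q_u$. Every feasible $q$ satisfies $q(V)\le \mathrm{OPT}$.

For a feasible $z$, put $y_e=\sum_{S\supseteq e}z_S$ and $x_e=1-y_e$. The sets containing exactly one endpoint of $e$ have total weight $2x_e$. Hence
$$\mathrm{val}(z)=\sum_e\ell(w_e,x_e).$$
Let $T$ be a triangle with pairs $e,f,g$, and let $t=\sum_{S\supseteq T}z_S$. Then $t\le y_e$. The LP constraint at the common endpoint of $f$ and $g$ gives $y_f+y_g-t\le1$. Therefore $x_e\le x_f+x_g$.

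Put $m_e=\min\{w_e,1-w_e\}$ and $M=\sum_e m_e$, so that $\mathrm{val}(z)\ge M$. Call a pair *short* if $w_e\le1/2$, and call a triangle *bad* if exactly two of its pairs are short. If $f,g$ are the short pairs of a bad triangle, then
$$m_e+m_f+m_g=1-w_e+w_f+w_g\ge1. \tag{1}$$

An *unweighted* instance has $w_e\in\{0,1\}$ and need not be metric. Its pairs of weight $0$ are called *positive*. The following is the only external result that we use.

**Theorem 2.1 ([9, Theorem 1.1 and Corollary 2.4]).** *For an unweighted instance on $N$ vertices and $\delta>0$, a deterministic algorithm with running time $2^{\mathrm{poly}(1/\delta)}N^{O(1)}$ computes a feasible primal solution of polynomial support and a feasible dual solution. Each has value within a factor $1+\delta$ of the cluster-LP optimum.*

In Section 4 we transfer it to our setting.

**Theorem 2.2 (Primal and dual solutions).** *For metric weights and $0<\varepsilon\le1$, one can compute a feasible $z$ of polynomial support and a feasible $q$ with $\mathrm{val}(z)\le(1+\varepsilon)q(V)$. The algorithm is deterministic and takes time $2^{\mathrm{poly}(1/\varepsilon)}$ times a polynomial in the input length.*

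## 3 Technical overview

### 3.1 Solving the LP

We replace each vertex by a positive clique, and each weighted pair by a bipartite expander of the appropriate density. Splitting a clique costs more than a set can gain from the irregularity of the expanders. Primal and dual solutions of the resulting unweighted instance therefore project back to $V$.

### 3.2 Rounding: reflection and a variance certificate

Cluster-based rounding separates a pair at LP distance $x$ with probability $r=2x/(1+x)$, which exceeds $x$. We aim the pivot procedure at the reflected value
$$\nu=2x-r .$$
Since $\ell(w,\cdot)$ is affine, the two deviations from $x$ cancel when the procedures are combined.

The obstacle is that $\nu$ is not a metric. The LP distances $(\frac12,\frac12,1)$ become $(\frac13,\frac13,1)$, which violate the triangle inequality by $\frac13$. Lemma 5.3 expresses the surplus of a triangle in terms of this violation, and the budgets directly absorb any violation up to $1/8$.

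A larger violation forces a negative correlation in the LP (Lemma 5.4). A random LP set through one vertex of the triangle tends not to contain both of the others. We let the joining decisions depend on such a set, so that they inherit this correlation. Triangles with positive correlation then lose some surplus, but an elementary estimate shows that they can afford it. Finally, the variance of the conditional expected cluster size transfers surplus from positively to negatively correlated triangles.

## 4 Solving the cluster LP

*Proof of Theorem 2.2.* Suppose first that $M<1$. By (1) there is no bad triangle, so the short pairs form disjoint cliques. This clustering costs $M$. The vector $q_u=\frac12\sum_{v\ne u} m_{uv}$ is dual feasible and also has value $M$, so we are done. From now on assume $M\ge1$.

**The unweighted instance.** Let $\delta=\varepsilon/10$. Choose a prime $p\ge4n^2/\delta$ with $p=O(n^2/\delta)$, and put $L=p^2$. Let
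$$j_{uv}=\lfloor p(1-w_{uv})\rfloor,\qquad w'_{uv}=1-j_{uv}/p .$$
Then $|w_{uv}-w'_{uv}|\le1/p$. Write $\mathrm{cost}'$ for cluster costs under $w'$.

Replace $u$ by a positive clique $V_u=\{u\}\times\mathbb F_p^2$. For $u\neq v$, declare the pair $(u,a,b),(v,a',b')$ positive exactly when
$$aa'+b+b'\bmod p\ \in\ \{0,\dots,j_{uv}-1\}.$$
Write $\widehat{\mathrm{cost}}$ for cluster costs in this unweighted instance.

For a set $X$ of new vertices, put $X_u=X\cap V_u$ and $\xi_u=|X_u|/L$, and define
$$F(X)=\sum_{uv}\Big(w'_{uv}\xi_u\xi_v+\tfrac12(1-w'_{uv})(\xi_u+\xi_v-2\xi_u\xi_v)\Big).$$
We claim that
$$\widehat{\mathrm{cost}}(X)\ge L^2F(X),\quad\text{with equality when $X$ is a union of blocks.} \tag{2}$$

For $c\in\mathbb F_p$, let $A_c$ be the symmetric $0/1$ matrix of the equation $aa'+b+b'=c$. Each row has $p$ ones. Two distinct rows share one column if their values of $a$ differ, and none otherwise. Thus $A_cA_c^{\mathsf T}=pI+J-E$, where $J$ is the all-ones matrix and $E$ is block diagonal with all-ones blocks. Since $E$ is positive semidefinite, $A_c$ has norm at most $\sqrt p$ on vectors orthogonal to $\mathbf 1$.

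The positive pairs between $V_u$ and $V_v$ are described by a sum of $j_{uv}\le p$ such matrices. Put $\theta_u=\xi_u(1-\xi_u)$, so that $\|\mathbf 1_{X_u}-\xi_u\mathbf 1\|^2=L\theta_u$. The number of positive pairs between $X_u$ and $X_v$ is then $(1-w'_{uv})L^2\xi_u\xi_v+h_{uv}$, where
$$2|h_{uv}|\le 2p^{3/2}L\sqrt{\theta_u\theta_v}\le p^{3/2}L(\theta_u+\theta_v).$$
Counting pairs gives
$$\widehat{\mathrm{cost}}(X)=L^2F(X)+\frac{L^2}{2}\sum_u\theta_u-2\sum_{uv}h_{uv}.$$
As $p^{3/2}(n-1)\le L/2$, the middle term dominates the last one. Both vanish on unions of blocks. This proves (2).

**Projection.** Apply Theorem 2.1 with accuracy $\delta$ to obtain $\hat z$ and $\hat q$. Write $\hat q_{\mathrm{tot}}$ for the dual value.

Identify $V$ with a subset of $\mathbb F_p$. For independent uniform $\alpha,\beta\in\mathbb F_p^2$, let
$$S(X)=\{u:(u,\alpha+u\beta)\in X\}.$$
The events $u\in S(X)$ are pairwise independent and have probabilities $\xi_u$. Hence $\mathbb E[\mathrm{cost}'(S(X))]=F(X)$. For $S\neq\emptyset$, define
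$$z_S=\sum_X\hat z_X\Pr[S(X)=S].$$
Averaging the constraints of $\hat z$ over $V_u$ shows that $z$ is feasible. There are only $L^2$ choices of $(\alpha,\beta)$, so its support is polynomial. By (2), its value under $w'$ is at most $\mathrm{val}(\hat z)/L^2$. Passing from $w'$ to $w$ adds at most $n^2/p\le\delta$.

Next define $q_u=\hat q(V_u)/L^2-n/p$. Applying the equality case of (2) to the blocks of $S$ gives
$$q(S)\le\mathrm{cost}'(S)-|S|n/p\le\mathrm{cost}(S).$$
So $q$ is feasible, and $q(V)\ge\hat q_{\mathrm{tot}}/L^2-\delta$.

Since $\mathrm{val}(\hat z)\le(1+\delta)^2\hat q_{\mathrm{tot}}$, we obtain
$$\mathrm{val}(z)\le(1+\delta)^2q(V)+3\delta .$$
Finally, $\mathrm{val}(z)\ge M\ge1$, and $(1+\delta)^2/(1-3\delta)\le1+10\delta$ for $\delta\le1/10$. ∎

## 5 Rounding the cluster LP

Fix metric weights and a feasible $z$. For $x\in[0,1]$ and $y=1-x$, define
$$r=\frac{2x}{1+x},\qquad \nu=xr=2x-r,\qquad \mu=1-\nu=\frac{y(1+2x)}{1+x},\qquad \gamma=r\mu . \tag{3}$$
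A subscript $e$ means evaluation at $x_e$. The function $\nu(x)=2x^2/(1+x)$ is increasing and convex on $[0,\infty)$. We also write $\sigma_e=1-2w_e$.

### 5.1 The two rounding procedures

Both procedures repeatedly remove a nonempty cluster $C$ from the set $W$ of unclustered vertices. A pair inside $W$ is *decided* if it meets $C$. It then pays $w_e$ if it lies inside $C$, and $1-w_e$ otherwise.

Given a budget for every pair, the *surplus* of $C$ is the total budget of the decided pairs minus their total payment. Each pair is decided exactly once. Hence, if every removed cluster has nonnegative surplus, the clustering costs at most the sum of the budgets.

**Cluster-based rounding.** Each cluster has the form $S\cap W$ for a set $S$ in the support of $z$. The following guarantee is from [4]; we include its short proof.

**Lemma 5.1.** *One can find in deterministic polynomial time a clustering of cost at most $\sum_e\ell(w_e,r_e)$.*

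*Proof.* Give $e$ the budget $\ell(w_e,r_e)$, and sum the surpluses of the sets $S\cap W$ with weights $z_S$. A pair inside $W$ contributes
$$(1+x)\,\ell(w,r)-yw-2x(1-w)=0 .$$
So some support set that meets $W$ has nonnegative surplus. Remove it and repeat. ∎

**Reflected pivot rounding.** One round has three steps:

1. Choose a pivot $u\in W$ uniformly at random.
2. Sample $S\ni u$ with probability $z_S$.
3. Put $u$ in $C$. Add every other $v\in W$ independently with probability
$$\mu_{uv}+\gamma_{uv}\big(\mathbf 1[v\in S]-y_{uv}\big).$$

The last expression equals $1-\nu^2$ if $v\in S$, and $\mu(1-ry)$ otherwise. Both values lie in $[0,1]$. Averaged over $S$, the vertex $v$ joins the pivot with probability $\mu_{uv}$.

### 5.2 Budgets for the pivot procedure

Put $\kappa=8/7$ and
$$B_e=\ell(w_e,\nu_e)+\kappa\big((w_e-\nu_e)^2+\nu_e\mu_e\big)=w_e+\kappa w_e^2+(1+\kappa)\sigma_e\nu_e . \tag{4}$$

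**Proposition 5.2.** *One can find in deterministic polynomial time a clustering of cost at most $\sum_eB_e$.*

*Proof of Theorem 1.3, assuming Proposition 5.2.* Return the cheaper of the two clusterings. Its cost is at most any convex combination of the two bounds. Since $r+\nu=2x$, every pair satisfies
$$\tfrac{15}{22}\,\ell(w,r)+\tfrac7{22}\,B=w+\tfrac4{11}w^2+\tfrac{15}{11}\sigma x=\tfrac{15}{11}\,\ell(w,x)-\tfrac4{11}\,w(1-w).$$
Sum over all pairs. ∎

### 5.3 Analysis

**One round.** For a triangle $T$, let $D(T)$ be the sum, over its three vertices as pivots, of the expected surplus of the opposite pair. For a pair $e$, let $D(e)$ be the sum of its expected surpluses when each of its endpoints is the pivot. The expected surplus of the round is
$$\frac1{|W|}\Big(\sum_{T\in\binom W3}D(T)+\sum_{e\in\binom W2}D(e)\Big). \tag{5}$$

Fix a triangle $T$ with triple value $t=\sum_{S\supseteq T}z_S$. Number its pairs $1,2,3$, and let $\{e,f,g\}=\{1,2,3\}$. Suppose the pivot is the vertex opposite $e$. The indicators that the two endpoints of $e$ join it are independent given $S$, so their covariance is
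$$\Gamma_e=\gamma_f\gamma_g\,(t-y_fy_g).$$
Put $c_e=\nu_f\mu_g+\mu_f\nu_g$. The pair $e$ is decided with probability
$$\lambda_e=1-\nu_f\nu_g-\Gamma_e=\mu_f\mu_g+c_e-\Gamma_e\ \ge 0,$$
and exactly one of its endpoints joins with probability $c_e-2\Gamma_e$. Therefore
$$D(T)=\sum_e\big(\lambda_e(B_e-w_e)-(c_e-2\Gamma_e)\sigma_e\big). \tag{6}$$

**The variance certificate.** For a pivot $u$ and its sampled set $S$, let
$$Z_u=\sum_{v\in W\setminus\{u\}}\gamma_{uv}\big(\mathbf 1[v\in S]-y_{uv}\big).$$
Define $Q(T)=2(\Gamma_1+\Gamma_2+\Gamma_3)$ and $Q(e)=2\gamma_e^2x_ey_e$. Expanding the squares gives
$$\sum_{T\in\binom W3}Q(T)+\sum_{e\in\binom W2}Q(e)=\sum_{u\in W}\mathbb E[Z_u^2]\ \ge\ 0. \tag{7}$$
It is thus enough to prove $D\ge Q$ for every pair and every triangle. For pairs this is immediate:
$$D(e)=2\big(B_e-\ell(w_e,\nu_e)\big)\ge2\nu_e\mu_e\ge2\nu_e\mu_e\cdot\mu_er_ey_e=Q(e). \tag{8}$$

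For triangles, introduce the nonnegative quantities
$$\pi_e=\nu_e\mu_f\mu_g,\qquad d_e=2w_e+\kappa\nu_e,\qquad K_e=2w_e(1+\mu_e)+\nu_e(1+\kappa\mu_e).$$

**Lemma 5.3 (Triangle identity).**
$$D(T)-Q(T)=(\kappa-1)\sum_e\pi_e+\sum_e\pi_e(d_f+d_g-d_e)+\kappa\sum_e\lambda_e(w_e-\nu_e)^2-\sum_e\Gamma_eK_e .$$

*Proof.* Substitute $B_e-w_e=\sigma_e\nu_e+\kappa\nu_e\mu_e+\kappa(w_e-\nu_e)^2$ into (6), and set aside the terms $\kappa\lambda_e(w_e-\nu_e)^2$. In what remains of $D(T)-Q(T)$, the coefficient of $\Gamma_e$ is
$$2\sigma_e-2-\sigma_e\nu_e-\kappa\nu_e\mu_e=-K_e .$$
Because $\mu_ec_e=\pi_f+\pi_g$, we have
$$(\mu_f\mu_g+c_e)\nu_e-c_e=\pi_e-\pi_f-\pi_g,$$
$$(\mu_f\mu_g+c_e)\nu_e\mu_e=\mu_e\pi_e+\nu_e(\pi_f+\pi_g).$$
Hence the terms without $\Gamma$ add up to
$$\sum_e\pi_e\big(\sigma_e-\sigma_f-\sigma_g+\kappa(\mu_e+\nu_f+\nu_g)\big)=\sum_e\pi_e\,(\kappa-1+d_f+d_g-d_e). \qquad ∎$$

### 5.4 Verifying the triangle inequality $D(T)\ge Q(T)$

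Order the pairs so that $x_1\le x_2\le x_3$, and put
$$\Delta=\nu_3-\nu_1-\nu_2,\qquad R=r_1r_2,\qquad Y=y_1y_2-y_3 .$$
The next lemma shows that a large violation $\Delta$ forces a negative covariance at the vertex opposite pair $3$.

**Lemma 5.4.** *If $\Delta>1/8$, then $Y>0$ and*
$$8\Delta-1\le\tfrac74\,(11+9\mu_3)\,RY .$$

*Proof.* Let $s=x_1+x_2$ and $a=x_1x_2$. Then $x_3\le s$, $Y=x_3-(s-a)$ and $R=4a/(1+s+a)$. For $\xi\ge0$, define
$$\psi(\xi)=\nu(\xi)-\nu_1-\nu_2=2(\xi-s)+\frac2{1+\xi}-\frac{2(1-a)}{1+s+a}.$$
This function is increasing and convex, and $\psi(x_3)=\Delta$. Substitution gives
$$\psi(s-a)=\frac{2a\big((1-s)(2+s)-a(1-a)\big)}{(1+s)^2-a^2},\qquad \psi(s)=R\,\frac{2+s}{2(1+s)} .$$

*The left endpoint.* If $s\ge1$, then $\psi(s-a)\le0$. If $s<1$, use $a\le s^2/4$ and $(1+s)^2-a^2\ge1+2s$ to obtain
$$\psi(s-a)\le\frac{s(1-s)}2\cdot\frac{s(2+s)}{1+2s}\le\frac18 .$$
In both cases $\psi(s-a)\le 1/8<\Delta$. So $x_3>s-a$, that is, $Y>0$.

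Let $\bar s$ be $s$ truncated to $[\frac12,1]$, and put $H=(23-12\bar s)/4$. Since $x_3\le\bar s$, formula (3) gives $\mu_3\ge\frac43(1-\bar s)$. Hence $H\le(11+9\mu_3)/4$. It therefore suffices to show that the convex function
$$8\psi(\xi)-1-7HR\,(\xi-s+a)$$
is nonpositive on $[s-a,s]$. We have checked this at the left endpoint. At the right endpoint $a\ge R(1+s)/4$, so it remains to prove
$$8\psi(s)\le1+\tfrac74H(1+s)R^2. \tag{9}$$

*The right endpoint, for $s\le\frac12$.* Convexity of $\nu$ gives
$$\psi(s)\le\nu(s)-2\nu(s/2)=\frac{2s^2}{(1+s)(2+s)}\le\frac2{15}.$$
The left side of (9) is thus at most $1+\frac1{15}$. Also $H=17/4$ and $R\ge\psi(s)\ge\Delta>1/8$, so the right side exceeds $1+\frac{119}{1024}>1+\frac1{15}$.

*The right endpoint, for $s\ge\frac12$.* By the AM–GM inequality, the right side of (9) is at least $R\sqrt{7H(1+s)}$. So (9) follows from
$$7H(1+s)^3\ge16(2+s)^2. \tag{10}$$
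At $s=\frac12$ this reads $3213/32\ge100$, and at $s=1$ it reads $154\ge144$. On $[\frac12,1]$, the logarithm of the ratio of the two sides has second derivative
$$-\frac{144}{(23-12s)^2}-\frac3{(1+s)^2}+\frac2{(2+s)^2}<0,$$
so (10) holds on the whole interval. For $s\ge1$, $H$ is constant and the ratio is increasing. ∎

**Lemma 5.5.** *Every triangle satisfies $D(T)\ge Q(T)$.*

*Proof.* The ordering of the pairs gives $\mu_1\ge\mu_2\ge\mu_3$ and $\pi_1\le\pi_2\le\pi_3$.

**Positive covariances are affordable.** By (3), $ry=\mu\cdot\frac{2x}{1+2x}$ and $x\mu\le\frac32xy\le\frac38$. It follows that $(1+\mu)\,ry\le\mu$ for every $x$. Apply this at $x_3$ and use the monotonicity of $\mu/(1+\mu)$:
$$(1+\mu_e)\,r_3y_3\le\mu_e\qquad(e=1,2,3). \tag{11}$$
From $t\le y_3\le y_2$, $r_2\le r_3$ and $\gamma x=\nu\mu$, we get
$$\Gamma_1\le\gamma_2\gamma_3\,y_3x_2=\nu_2\mu_2\mu_3\,r_3y_3,$$
$$\Gamma_2\le\gamma_1\gamma_3\,y_3x_1=\nu_1\mu_1\mu_3\,r_3y_3,$$
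$$\Gamma_3\le\gamma_1\gamma_2\,y_3x_1\le\nu_1\mu_1\mu_2\,r_3y_3 .$$
Since $0\le K_e\le(1+\mu_e)d_e$, inequality (11) yields
$$\Gamma_1K_1\le\pi_2d_1,\qquad \Gamma_2K_2\le\pi_1d_2,\qquad \Gamma_3K_3\le\pi_1d_3. \tag{12}$$

Next, rearranging terms gives
$$\sum_e\pi_e(d_f+d_g-d_e)=(\pi_2d_1+\pi_1d_2+\pi_1d_3)+(\pi_2-\pi_1)d_1+(\pi_3-\pi_2)(d_1+d_2-d_3).$$
The triangle inequality for $w$ implies $d_1+d_2-d_3\ge-\kappa\Delta$. Combine these facts with Lemma 5.3 and the first two bounds in (12). For $\kappa=8/7$, we obtain
$$D(T)-Q(T)\ \ge\ \frac{\pi_3}{7}\big(1-8\max\{\Delta,0\}\big)+\kappa\lambda_3(w_3-\nu_3)^2+\big(\pi_1d_3-\Gamma_3K_3\big). \tag{13}$$
The last bracket is nonnegative by (12). This proves the lemma when $\Delta\le1/8$.

**Large violations.** Suppose $\Delta>1/8$. Then $\nu_3>0$, and $Y>0$ by Lemma 5.4. Put $G=\mu_1\mu_2RY\ge0$. Since $t\le y_3$, we have $-\Gamma_3\ge G$.

The inequality $x_3\le x_1+x_2$ gives $Y\le x_1x_2$. Hence
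$$G\le\mu_1\nu_1\mu_2\nu_2\le\frac{\mu_1\nu_3}{4},\qquad\text{and so}\qquad \lambda_3\ge1-\nu_1\nu_2\ge\mu_1\ge\frac{4G}{\nu_3}.$$
Write $h=w_3-\nu_3$. As $\kappa\ge1$, we have $K_3\ge(1+\mu_3)(2h+3\nu_3)$. Minimizing over $h$ now gives
$$\begin{aligned}
\kappa\lambda_3h^2-\Gamma_3K_3
&\ge G\Big(\frac{4h^2}{\nu_3}+(1+\mu_3)(2h+3\nu_3)\Big)\\
&\ge G\nu_3\,\frac{(1+\mu_3)(11-\mu_3)}{4}
\ \ge\ \pi_3\,RY\,\frac{11+9\mu_3}{4}.
\end{aligned}$$
By Lemma 5.4, this is at least $\pi_3(8\Delta-1)/7$. The right side of (13) is therefore nonnegative. ∎

*Proof of Proposition 5.2.* By (5), (7), (8) and Lemma 5.5, a round has nonnegative expected surplus for every nonempty $W$.

To derandomize the round, enumerate the pivots $u\in W$ and the support sets $S\ni u$. For each choice, the conditional expected surplus is an explicit multilinear polynomial of degree at most two in the joining probabilities. Take a choice for which it is nonnegative. Then round the probabilities to $0$ or $1$, one at a time, without decreasing the polynomial. The result is a cluster that contains $u$ and has nonnegative surplus. At most $n$ rounds are needed. ∎

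## 6 Putting it all together

In both proofs, compute $z$ and $q$ by Theorem 2.2 with accuracy $\min\{\varepsilon/2,1\}$. Let $\mathcal A$ be the clustering given by Theorem 1.3.

*Proof of Theorem 1.1.* A uniformly random input partition separates $e$ with probability $w_e$. Its expected cost is therefore $\sum_e\ell(w_e,w_e)=2\Lambda$. Return the cheapest among $\mathcal A$ and the $k$ inputs. Its cost is at most
$$\tfrac{11}{13}\Big(\tfrac{15}{11}\mathrm{val}(z)-\tfrac4{11}\Lambda\Big)+\tfrac2{13}\cdot2\Lambda=\tfrac{15}{13}\,\mathrm{val}(z)\le\Big(\tfrac{15}{13}+\varepsilon\Big)q(V).$$
Since $q(V)\le\mathrm{OPT}$, the theorem follows. ∎

*Proof of Theorem 1.2.* We replace the input partitions by the majority pivot algorithm of [1, 12], whose analysis we recall. The cluster of a pivot consists of the pivot and all remaining vertices that form a short pair with it. Give each pair the budget $2m_e$.

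A decided pair pays $m_e$ unless it is opposite the pivot in a bad triangle, in which case it pays $1-m_e$. Summed over its three pivots, a bad triangle has surplus $3(m_1+m_2+m_3)-3$, which is nonnegative by (1). Hence some pivot always has nonnegative surplus. Choosing such a pivot in each round gives a clustering of cost at most $2M$. Moreover $2M\le4\Lambda$, because $w_e(1-w_e)\ge m_e/2$.

The cheaper of this clustering and $\mathcal A$ costs at most
$$\tfrac{11}{12}\Big(\tfrac{15}{11}\mathrm{val}(z)-\tfrac4{11}\Lambda\Big)+\tfrac1{12}\cdot4\Lambda=\tfrac54\,\mathrm{val}(z)\le\Big(\tfrac54+\varepsilon\Big)q(V). \qquad ∎$$

The bounds in terms of $\mathrm{val}(z)$ hold for every feasible $z$. So the integrality gap of the cluster LP is at most $15/13$ on consensus instances and at most $5/4$ on metric weights.

## Appendix A. The cluster LP is not exact on consensus instances

Let $V=\mathbb Z_5$, and take as inputs the five rotations of the partition $\{\{0,1,2\},\{3,4\}\}$. Adjacent pairs have weight $2/5$, and all other pairs have weight $4/5$.

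The clustering into singletons costs $4$. Joining an adjacent pair saves $1/5$, while joining any other pair adds $3/5$. A cluster with at least three vertices therefore saves nothing, and an optimal clustering consists of two adjacent pairs and a singleton. Its cost is $18/5$.

Giving weight $1/2$ to each of the five adjacent pairs is a feasible LP solution of value $7/2$. The integrality gap is thus at least $36/35$.
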